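# Moving topological defects beyond the one-constant approximation: the multivalued solution of the nonlinear director equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The orientation field of point defects moving along arbitrary paths is known exactly when it obeys the diffusion equation. For a nematic film, this requires equal splay and bend constants. Otherwise the equation is nonlinear, and its nonlinear terms are not integrable at the defects. Here we solve the nonlinear problem for every ratio of the elastic constants, in the presence of an imposed flow and an aligning field. The result covers any number of defects of charge different from $+1$, moving at any speed along non-colliding paths. We prove that the field exists and is unique, and we express it as a convergent resummation of explicit memory integrals, the first of which is the known diffusive solution. Expansions of the solution show that anisotropy turns a $+1/2$ defect that is moved sideways, with a $t^{-1/2}$ memory kernel, and that a pinned pair of defects builds up a logarithmic spiral.

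## 1. Introduction

Defects in two-dimensional ordered media are commonly treated as particles that interact through the surrounding orientation field [1,2]. Any such description begins with the field produced by a given set of defect trajectories. When the orientation obeys the diffusion equation, solutions for special trajectories have long been available [3,4]. Romano, Mahault and Golestanian [5] obtained the exact orientation gradient for arbitrary trajectories and showed that it depends on their whole history. Phase diffusion also accounts for the reorientation of pinned defects [6].

In real nematics, splay and bend have different costs, and this affects the motion of defects [7]. The extension to elastic anisotropy was left open in [5] because the field equation becomes nonlinear. The exact field of one static defect is due to Dzyaloshinskii [8]. Static pairs have been studied perturbatively [9], and equilibrium textures by quasiconformal maps [10]. For moving defects, the closest work is the sequel to [5], which derives a general equation of motion and evaluates the effects of anisotropy in perturbation theory [11]; see also [12] and the review [2]. To our knowledge, the anisotropic field has not been obtained for arbitrary trajectories, and its expansion in the anisotropy has not been shown to converge.

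The difficulty lies at the cores. At distance $r$ from a defect, the anisotropic terms scale as $r^{-2}$, like the Laplacian. They are neither integrable nor small at short distances.

In this work we remove these terms by a change of unknown, and then construct the field for all values of the anisotropy. No assumption of slow motion, large separation or short time is made.

Section 2 states the result and gives the main steps of its derivation. Section 3 treats the near field and the slow-defect limit, Section 4 considers several defects, and Section 5 discusses the scope of the results. The estimates that complete the proof are in the appendices.

## 2. The orientation field generated by moving defects

### 2.1. The director equation and its static defects

For a director $(\cos\theta,\sin\theta)$ with splay and bend constants $K_{\rm s},K_{\rm b}>0$, the Frank energy density is proportional to $\nabla\theta\cdot A(\theta)\nabla\theta$, where

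$$
A=I+\alpha Q,\qquad Q=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad \alpha=\frac{K_{\rm b}-K_{\rm s}}{K_{\rm b}+K_{\rm s}}\in(-1,1).\tag{1}
$$

In units where the mean orientational diffusivity $D$ is one, the dynamics reads

$$
\partial_t\theta=\mathcal E[\theta]-\mathbf u\cdot\nabla\theta+g\;\equiv\;\nabla^2\theta+\mathcal N[\theta],\qquad 
\mathcal E[\theta]=A:\nabla\nabla\theta+\tfrac12\nabla\theta\cdot A'(\theta)\nabla\theta .\tag{2}
$$

Here $\mathbf u$ is an imposed flow. The torque $g=g_0+g_1\cos2\theta+g_2\sin2\theta$ accounts for vorticity, flow alignment and external fields. We assume that $\mathbf u$ and the $g_k$ are bounded functions of $(\mathbf x,t)$ with bounded first derivatives.

We first recall the static solutions of $\mathcal E=0$ [8]. In polar coordinates $(r,\phi)$, let $\theta=\phi+U$ with $U$ independent of $r$. Then

$$r^2\mathcal E=k(U)\,U_{\phi\phi}+\tfrac12k'(U)(U_\phi^2-1),\qquad k(U)=1-\alpha\cos2U,$$

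so $k(U)(U_\phi^2-1)$ is a constant $E$. For a charge $s\in\frac12\mathbb Z$ with $m=s-1\ne0$, this gives

$$
\Theta(\phi;c)=\phi+U(m\phi+c),\qquad U'=\frac1{|m|}\sqrt{1+\frac{E}{k(U)}},\qquad U(0)=0,\tag{3}
$$

where $c$ sets the orientation of the defect.

The constant $E$ is fixed by $\int_0^\pi(1+E/k)^{-1/2}\,dU=\pi/|m|$. This integral has negative derivative in $E$, and decreases from $\infty$ to $0$ on $E>|\alpha|-1$. Hence $E$ is unique and analytic in $\alpha$. It follows that $U'>0$, and that $P(z)=U(z)-z$ is odd, $\pi$-periodic and jointly analytic in $(z,\alpha)$. To first order,

$$P(z)=\alpha\,\frac{m^2-1}{4m^2}\sin2z+O(\alpha^2).$$

### 2.2. The multivalued solution

Consider finitely many defects with charges $s_i\ne1$ and $C^2$ trajectories $\mathbf q_i(t)$ that do not meet for $0\le t\le T$. The time $T$ is arbitrary. Let $\mathbf v_i=\dot{\mathbf q}_i$, and let $(r_i,\phi_i)$ be polar coordinates centred on $\mathbf q_i(t)$. Choose $\ell\le1$ with $\ell|\mathbf v_i|\le1$ and $|\mathbf q_i-\mathbf q_j|\ge5\ell$, and set

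$$\rho=\min(\ell,r_1,r_2,\dots),\qquad \Omega=\{(\mathbf x,t):\rho>0,\ 0\le t\le T\}.$$

Let $\chi(r)\in[0,1]$ be smooth, equal to one for $r\le\ell$ and to zero for $r\ge2\ell$. The map

$$
\mathcal T_\alpha[\vartheta]=\vartheta+\sum_i\chi(r_i)\,P_i(\vartheta-\phi_i)\tag{4}
$$

has positive derivative in $\vartheta$. Near each core, it turns the isotropic profile $s_i\phi_i+c$ into (3). We take as initial condition $\theta=\mathcal T_\alpha[\vartheta_*]$ at $t=0$, where

$$
\vartheta_*=\sum_is_i\phi_i+h,\qquad h=h_\infty(\mathbf x)+\sum_ih_i(\mathbf x-\mathbf q_i(t)).\tag{5}
$$

The function $h_\infty$ has bounded derivatives of orders one to three. Each $h_i$ is continuous, is supported in $r\le\ell$, and obeys $|\nabla^jh_i|\le Cr^{\sigma-j}$ for $j=1,2,3$ and some $\sigma\in(0,1]$.

Since (4) is invertible, this only asks that the initial texture be regular and approach a static profile at each core. The initial orientations of the defects are arbitrary, and spirals at infinity are allowed. Any motion before $t=0$ enters through $h$.

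We call $\theta$ *admissible* if $\theta-\vartheta_*$ is single-valued, bounded, and of class $C^2$ in space and $C^1$ in time on $\Omega$. Single-valuedness imposes the charges. Boundedness excludes terms in $\ln r_i$, which arise when the orientation of a core is held fixed from outside [13,14].

Let $G_t(\mathbf x)=e^{-x^2/4t}/(4\pi t)$ and $\mathbf R_i=\mathbf x-\mathbf q_i(t')$. Define

$$
\theta_0=\sum_is_i\phi_i+G_t*h(\cdot,0)+\sum_is_i\int_0^tdt'\,\frac{\mathbf R_i\times\mathbf v_i(t')}{R_i^2}\left[1-e^{-R_i^2/4(t-t')}\right],\tag{6}
$$

and, recursively for $n\ge1$,

$$
\theta_n=G_t*\theta_n^{\rm in}+\lim_{a\to0}\int_0^tdt'\int_{\rho(\mathbf y,t')>a}d^2y\;G_{t-t'}(\mathbf x-\mathbf y)\,S_n(\mathbf y,t').\tag{7}
$$

Here $S_n$ is the coefficient of $\lambda^{n-1}$ in $\mathcal N[\theta_0+\lambda\theta_1+\dots+\lambda^{n-1}\theta_{n-1}]$, and $\theta_n^{\rm in}$ is the coefficient of $\lambda^n$ in $\mathcal T_{\lambda\alpha}[\vartheta_*]$ at $t=0$.

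**Theorem.** *For every $\alpha\in(-1,1)$, equation (2) with the above initial condition has exactly one admissible solution. All the limits (7) exist and are bounded functions, and*

$$
\boxed{\ \theta=\theta_0+\lim_{\varepsilon\to0^+}\sum_{n=1}^\infty\frac{\theta_n}{\Gamma(1+\varepsilon n)}\ }\tag{8}
$$

*The sum and the limit converge uniformly on $\Omega$, and so do their gradients multiplied by $\rho$.*

If $\alpha$, $\mathbf u$ and $g$ are scaled by a sufficiently small common factor, the Gamma functions can be dropped and the series converges geometrically.

When $\alpha$, $\mathbf u$ and $g$ vanish, only $\theta_0$ remains. To compare it with [5], set

$$\mathbf W_\tau=G_\tau*\nabla\phi=(1-e^{-r^2/4\tau})\nabla\phi .$$

This is the Lamb–Oseen field, whose curl is $2\pi G_\tau$. Let $\perp$ denote rotation by $\pi/2$. For $\mathbf W=\mathbf W_{t-t'}(\mathbf R_i)$ we have $\nabla(\mathbf v_i\cdot\mathbf W)=-d\mathbf W/dt'-2\pi[(\nabla+\mathbf v_i)G]^\perp$. For constant $h$ and defects at rest before $t=0$, equation (6) therefore gives

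$$
\nabla\theta_0=-2\pi\sum_is_i\int_{-\infty}^tdt'\,\big[(\nabla+\mathbf v_i(t'))\,G_{t-t'}(\mathbf R_i)\big]^\perp ,\tag{9}
$$

which is the formula of [5].

### 2.3. Derivation

We embed (2) in the family

$$
\partial_t\theta^\lambda=\nabla^2\theta^\lambda+\lambda\mathcal N[\theta^\lambda],\qquad \theta^\lambda=\mathcal T_{\lambda\alpha}[\vartheta_*+w^\lambda],\qquad w^\lambda(\cdot,0)=0,\tag{10}
$$

with $0\le\lambda\le1$. Admissible solutions correspond to bounded $w^\lambda$. Whenever this family is considered, $A$, $U$, $k$ and $\mathcal E$ refer to the anisotropy $\lambda\alpha$.

Near a core, (10) means that $\theta=\Theta(\phi;\psi)$, with $\psi=\psi_*+w$ and $\psi_*=\vartheta_*-s\phi$. The rotated static profiles thus serve as a coordinate, as in the classical method of fields of extremals. Since $\mathcal E[\Theta(\cdot\,;c)]=0$ for every $c$, the chain rule gives

$$
\mathcal E[\Theta(\phi;\psi)]=J\left\{A:\nabla\nabla\psi+\frac{\boldsymbol\beta}{r}\cdot\nabla\psi+\nabla\psi\cdot\mathsf C\nabla\psi\right\}.\tag{11}
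$$

The coefficients are

$$J=U',\qquad \frac{\boldsymbol\beta}{r}=J^{-2}\nabla\cdot(J^2A),\qquad \mathsf C=\frac{U''}{J}A+\frac J2A'.$$

They are computed at fixed $c$ and then evaluated at $c=\psi$. The non-integrable source has disappeared, at the price of a drift of order $1/r$.

This drift is controlled by an explicit counterpart of $\ln r$,

$$
\Xi(r,\phi;c)=\ln r-\frac{\lambda\alpha}{m}\int_0^{m\phi+c}\frac{\sin2U(z)}{k(U(z))}\,dz .\tag{12}
$$

The integrand is odd and $\pi$-periodic, so $\Xi-\ln r$ is single-valued and bounded. The polar components $A_{r\phi}=\lambda\alpha\sin2U$ and $A_{\phi\phi}=k$ show that $A\nabla\Xi$ has no azimuthal part. Hence $J^2A\nabla\Xi$ equals $\hat{\mathbf r}/r$ times a function of $\phi$, and is divergence-free for $r>0$. Equivalently,

$$
A:\nabla\nabla\Xi+r^{-1}\boldsymbol\beta\cdot\nabla\Xi=0\qquad\text{at fixed }c .\tag{13}
$$

Appendices A and B use (13) to prove the following statement.

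**Proposition.** *For each $\lambda\in[0,1]$, problem (10) has exactly one bounded solution $w^\lambda$. For some $\delta\in(0,\sigma]$, the map $\lambda\mapsto w^\lambda$ extends holomorphically to a complex neighbourhood of $[0,1]$, in a norm that controls*

$$
\sup_\Omega\Big[|w|+\rho^{1-\delta}|\nabla w|+\rho^{2-\delta}\big(|\nabla\nabla w|+|\partial_tw|\big)\Big].\tag{14}
$$

Existence and uniqueness in the theorem are the case $\lambda=1$.

Now expand $\theta^\lambda=\sum_n\lambda^n\theta_n$ about $\lambda=0$. This series has a positive radius of convergence. For $n\ge1$, the coefficient $\theta_n$ is bounded and single-valued, has initial value $\theta_n^{\rm in}$, and satisfies $(\partial_t-\nabla^2)\theta_n=S_n$ on $\Omega$. Near a core, $\partial_r\theta^\lambda=J\partial_r\psi=O(r^{\delta-1})$. By Cauchy's estimates, each $\theta_n$ obeys a bound of the same form.

Apply Green's identity outside discs of radius $a$ that move with the defects. The boundary term containing $\partial_r\theta_n$ is $O(a^\delta)$. The terms containing $\theta_n$, including the one due to the motion of the discs, are $O(a)$. Letting $a\to0$ proves (7). The same argument applies to $\theta_0-\sum_is_i\phi_i$, whose source is $\sum_is_i\mathbf v_i\cdot\nabla\phi_i$. Together with the expression for $\mathbf W_\tau$, it gives (6).

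Finally, we use Mittag-Leffler's summation method. As $\varepsilon\to0^+$, the entire functions $\mathcal M_\varepsilon(z)=\sum_{n\ge0}z^n/\Gamma(1+\varepsilon n)$ tend to $1/(1-z)$, uniformly on compact subsets of $\mathbb C\setminus[1,\infty)$ [15]. On a contour that closely surrounds $[0,1]$, we obtain

$$
\sum_{n\ge1}\frac{\theta_n}{\Gamma(1+\varepsilon n)}=\oint\frac{d\lambda}{2\pi i\lambda}\,(\theta^\lambda-\theta_0)\,\mathcal M_\varepsilon(1/\lambda)\;\longrightarrow\;\oint\frac{d\lambda}{2\pi i}\,\frac{\theta^\lambda-\theta_0}{\lambda-1}=\theta-\theta_0 .
$$

These integrals converge in the norm $\sup(|\cdot|+\rho|\nabla\cdot|)$, which proves (8).

## 3. Expansions of the solution

### 3.1. The near field

By (14), $|\nabla\psi|\le Cr^{\delta-1}$ near defect $i$. Thus $\psi$ has a limit $c_i(t)$ at the core and, uniformly in time,

$$
\theta=\Theta(\phi_i;c_i(t))+O(r_i^\delta),\qquad \nabla\theta=\nabla\Theta(\phi_i;c_i(t))+O(r_i^{\delta-1}).\tag{15}
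$$

At any speed, a defect therefore carries the static profile at short distances, and it has a well-defined orientation in the sense of [13,16]. The history enters the leading term only through $c_i(t)$. Equation (15) justifies the use of the static profile in the matching region of [11].

### 3.2. The slow-defect expansion

Consider a single defect with $\mathbf u=0$ and $g=0$, starting from the profile (3). For one defect we may take $\chi\equiv1$ and $h$ constant, with no change in the proofs. In the comoving frame, the defect is at rest in the flow $-\mathbf v(t)$.

Replace $\mathbf v$ by $\mu\mathbf v$. At $\mu=0$ the solution is $w=0$, and the linearized equation is invertible by Appendix B. The implicit function theorem gives $w=\mu y+O(\mu^2)$ on $[0,T]$, where $y$ is analytic in $\alpha$. By (11),

$$
J^2\partial_ty-\nabla\cdot(J^2A\nabla y)=J\,\mathbf v\cdot\nabla\Theta,\qquad y(\cdot,0)=0.\tag{16}
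$$

For constant $\mathbf v$, the function $y(b\mathbf r,b^2t)/b$ solves the same problem for every $b>0$. Uniqueness then gives $y(\mathbf 0,t)=\sqrt t\;\boldsymbol\kappa\cdot\mathbf v$ for some constant vector $\boldsymbol\kappa$. Superposing such step responses, we find for general $\mathbf v(t)$

$$y(\mathbf 0,t)=\frac12\int_0^t\frac{\boldsymbol\kappa\cdot\mathbf v(t')}{\sqrt{t-t'}}\,dt' .$$

The profile (3) is invariant under rotation by $\pi/|m|$, so $\boldsymbol\kappa=0$ unless $|m|=1/2$. In particular, a $-1/2$ defect does not turn at this order.

A $+1/2$ defect has an axis $\mathbf p=(\cos\Phi,\sin\Phi)$, with $\Phi=2c$, along which the director is radial. Reflection in this axis reverses the sign of $y$, so $\boldsymbol\kappa=\kappa(\alpha)\mathbf p^\perp$. Restoring $D$, we obtain, to first order in the velocity,

$$
\Phi(t)-\Phi(0)=\kappa(\alpha)\int_0^t\frac{\mathbf p(0)\times\mathbf v(t')}{\sqrt{D(t-t')}}\,dt',\qquad \kappa(\alpha)=\frac{\pi^{3/2}}{16}\,\alpha+O(\alpha^3).\tag{17}
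$$

The form of the kernel holds for every $|\alpha|<1$. The expansion of $\kappa$ is derived in Appendix C.

A $+1/2$ defect dragged sideways at constant speed $v$ thus turns through the angle $2\kappa v\sqrt{t/D}$, as long as $v^2t\ll D$. For small $\alpha>0$, its axis turns towards the direction of motion. This effect is absent from the one-constant theory.

## 4. Multi-defect solutions

Take $\mathbf u=0$ and $g=0$, and write $z=x_1+ix_2$. The first source in (7) is

$$
S_1=4\alpha\,{\rm Re}\left\{e^{2i\theta_0}\left[\partial_z^2\theta_0+i(\partial_z\theta_0)^2\right]\right\}.\tag{18}
$$

The factor $e^{2i\theta_0}$ is a product over all the defects, so superposition already fails at first order.

As an example, pin charges $\pm1/2$ at $z_\pm$ and take $h=c$. Let $\Delta=c-\arg(z_+-z_-)$ be the angle between the distant director and the axis of the pair. Appendix D shows that

$$
{\rm p.v.}\!\int S_1\,d^2x=\frac{2\pi}{3}\,\alpha\sin2\Delta .\tag{19}
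$$

This torque on the director is the counterpart of the non-radial force between defects found in [11].

Since $S_1$ does not depend on time, (7) becomes

$$\theta_1=G_t*\theta_1^{\rm in}+\frac1{4\pi}\,{\rm p.v.}\!\int E_1\!\left(\frac{|\mathbf x-\mathbf y|^2}{4t}\right)S_1(\mathbf y)\,d^2y,$$

where $E_1$ is the exponential integral.

Put $\mathbf x=\sqrt t\,\mathbf X$ with $\mathbf X\ne0$, and let $t\to\infty$. The first term vanishes because $\theta_1^{\rm in}$ has compact support. In the second, the kernel tends to $E_1(X^2/4)$ in $C^1$ on bounded sets. The decay $S_1=O(y^{-3})$ controls the remaining region, including the logarithmic singularity of the kernel. Therefore

$$
\lim_{t\to\infty}\theta_1(\sqrt t\,\mathbf X,t)=\frac{\alpha}{6}\,\sin2\Delta\;E_1\!\left(\frac{X^2}{4}\right).\tag{20}
$$

For small $X$, this is $-\frac\alpha3\sin2\Delta\,\ln X$ plus a constant. In the one-constant theory, such a spiral surrounds a pair whose members circle with different angular momenta [5]. Here it is produced by defects at rest.

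## 5. Discussion

Equation (8) extends the solution of [5] from the diffusion equation to the nonlinear director equation, over the whole range of positive elastic constants and with imposed flows and fields. Each term is a finite iterated integral of known functions. The theorem also shows that perturbation theory about the one-constant solution determines the field even at large anisotropy.

The result has the following limits.

- The trajectories are prescribed, as in [5], and so is the flow. Self-generated backflow is not included.
- The theorem applies on every interval free of collisions. Unlike the linear formula, it does not carry the field through a creation or annihilation event.
- The charge $+1$ must be excluded from (7). For $\theta_0=\phi+c$ one finds $S_1=-\alpha r^{-2}\sin2c$, and the integral diverges unless $\sin 2c=0$.
- We have not optimized the exponent $\delta$, nor estimated how many terms of (8) are needed for a given accuracy.

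The force in the equation of motion of [11] is determined by the bulk field. Inserting (8) into that equation is a natural route to self-consistent trajectories at finite anisotropy.

## Appendix A. Estimates near a defect

### A.1. The equation for $w$

Dividing the evolution equation in (10) by $\partial\theta/\partial w>0$ gives

$$
\mathcal F(\lambda,w)\equiv\partial_tw-A:\nabla\nabla w-\mathbf b\cdot\nabla w-\nabla w\cdot\mathsf C\nabla w-f=0.\tag{A.1}
$$

The coefficients depend on $(\mathbf x,t,w,\lambda)$. They are $\pi$-periodic in $w$, and holomorphic in $(w,\lambda)$ on a fixed neighbourhood of $\mathbb R\times[0,1]$. Using (11) and $|\nabla^j\psi_*|\le Cr^{\sigma-j}$, we have there

$$
A,\mathsf C=O(1),\qquad \mathbf b=O(\rho^{-1}),\qquad f=O(\rho^{\sigma-2}).\tag{A.2}
$$

These bounds persist under $\rho\nabla$ and $\rho^2\partial_t$ taken at fixed $w$. Near a core, $\mathbf b=\boldsymbol\beta/r+O(r^{\sigma-1})$.

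Let $w$ be a bounded solution for some $\lambda\in[0,1]$. We work in the frame of one defect, which only adds a bounded drift. On $0<r\le\ell$, define

$$\mathcal P=\partial_t-A:\nabla\nabla-r^{-1}\boldsymbol\beta\cdot\nabla,\qquad \xi=\Xi(r,\phi;\psi),$$

with all coefficients evaluated on the solution. By (13),

$$\nabla\xi=\nabla\Xi+\Xi_c\nabla\psi,\qquad \mathcal P\xi=\Xi_c\,\mathcal P\psi-2\nabla\Xi_c\cdot A\nabla\psi-\Xi_{cc}\nabla\psi\cdot A\nabla\psi .$$

Hence, for $y=w$ and any $\delta\in(0,\sigma]$,

$$
\begin{gathered}
K^{-1}\le A\le K,\qquad|\boldsymbol\beta|\le K,\qquad|\xi-\ln r|\le K,\\
|\mathcal Py|\le K|\nabla y|^2+Fr^{\delta-2},\\
|\mathcal P\xi|\le K|\nabla y|^2+K|\nabla y|/r+Fr^{\delta-2},\\
1/r-K|\nabla y|-Fr^{\delta-1}\le|\nabla\xi|\le K/r+K|\nabla y|+Fr^{\delta-1}.
\end{gathered}\tag{A.3}
$$

The constants $K\ge1$ and $F$ do not depend on $w$ or $\lambda$.

For $t<0$, we set $y=0$ and freeze $A$, $\boldsymbol\beta$ and $\xi$ at their initial values. Time derivatives at $t=0$ are taken from the left. Then (A.3) holds for all $t\le T$.

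The next two lemmas apply to any bounded $y$ that satisfies (A.3). Note that (A.3) is unchanged under $y\to-y$.

### A.2. A minimum principle

Set

$$\eta=\frac1{288K^4},\qquad k_0=\frac{e^{-2K}}{2K},\qquad a_\delta=\frac{16Ke^KF}{\delta^2}.$$

Choose $R_1\le\min(\ell,e^{-K-1})$ with $FR_1^\delta\le1/4$ and $a_\delta e^KR_1^\delta\le\eta/3$.

**Lemma 1.** *Let $R\le R_1$ and $0\le ae^{2K}R^2\le\eta/3$. On $\{0<r\le R\}\times[t_1,t_2]$, the function*

$$Z=y-a\left[e^{2\xi}+k_0(t-t_1)\right]-a_\delta e^{\delta\xi}$$

*is bounded below by its infimum over $\{r=R\}\cup\{t=t_1\}$.*

*Proof.* We have $\xi\le-1$. For $0<\varepsilon\le\eta/3$, define $H(\xi,t)$ by $y-H=Z+\varepsilon\ln(-\xi)$. Its derivatives in $\xi$ are

$$H'=2ae^{2\xi}+\delta a_\delta e^{\delta\xi}+\frac{\varepsilon}{|\xi|},\qquad H''=4ae^{2\xi}+\delta^2a_\delta e^{\delta\xi}+\frac{\varepsilon}{\xi^2}.$$

Thus $H'\le2\eta\le1/(16K^2)$, and the Cauchy–Schwarz inequality gives $H'^2\le\eta H''$.

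Since $y-H\to+\infty$ as $r\to0$, it attains its minimum. Suppose that this happens at a point with $r<R$ and $t>t_1$. There, $\mathcal P(y-H)\le0$ and $\nabla y=H'\nabla\xi$. The last line of (A.3) then gives $|\nabla y|\le4KH'/r$ and $|\nabla\xi|\ge1/(2r)$. Consequently,

$$
\begin{aligned}
\mathcal P(y-H)&=\mathcal Py-ak_0-H'\mathcal P\xi+H''\,\nabla\xi\cdot A\nabla\xi\\
&\ge-ak_0+r^{-2}\left[\frac{H''}{4K}-36K^3H'^2-2Fr^\delta\right]\\
&\ge-ak_0+r^{-2}\left[\frac{H''}{8K}-2Fr^\delta\right].
\end{aligned}
$$

The definitions of $k_0$ and $a_\delta$ give $H''/(8K)>ak_0r^2+2Fr^\delta$. The last expression is therefore positive, which is a contradiction. The minimum lies on $\{r=R\}\cup\{t=t_1\}$, where $y-H\ge Z$. Letting $\varepsilon\to0$ proves the claim. ∎

### A.3. Decay of the oscillation

Let $\Lambda=2e^{2K}/k_0$ and $\mathcal Q_R=\{0<r\le R\}\times[t_0-\Lambda R^2,t_0]$, with $t_0\le T$. Denote by $\omega(R)$ the oscillation of $y$ on $\mathcal Q_R$.

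**Lemma 2.** *Suppose that $|y|\le M$. There is $\delta_0(K,M)>0$ such that, if (A.3) holds with $\delta\le\delta_0$, then $\omega(R)\le CR^\delta$ for $R\le\ell$. The constant $C$ depends only on $K,M,F,\delta,\ell$.*

We use the Krylov–Safonov weak Harnack inequality [17,18], iterated along a chain of balls, in the following form. Consider a uniformly parabolic operator $\mathcal P$ with bounded coefficients, on a fixed cylinder with connected base. Suppose that $Y\ge0$, that $\mathcal PY\ge-\gamma$, and that $Y\ge Y_*$ on half of a fixed interior subcylinder. Then $Y\ge\nu_1Y_*-C\gamma$ on any fixed compact set that lies at later times and away from the lateral boundary. The constants $\nu_1>0$ and $C$ depend only on the geometry and the coefficient bounds.

*Proof.* Fix $R\le R_1$, and write $\omega=\omega(R)$ and $y_-=\inf_{\mathcal Q_R}y$. After changing the sign of $y$ if necessary, $y-y_-\ge\omega/2$ on half of

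$$\{R/3<r<2R/3\}\times\left(t_0-\tfrac78\Lambda R^2,\ t_0-\tfrac34\Lambda R^2\right).$$

The function $Y=1-e^{-K^2(y-y_-)}$ is comparable to $y-y_-$, with constants depending on $K$ and $M$. By (A.3), it satisfies $\mathcal PY\ge-K^2Fr^{\delta-2}$. Rescale by $R$ and apply the weak Harnack inequality on $R/4<r<R$. This gives

$$y-y_-\ge\nu\omega-CR^\delta\qquad\text{for }r=R/2,\quad t_1\le t\le t_0,$$

where $t_1=t_0-\Lambda R^2/2$ and $\nu=\nu(K,M)\in(0,1)$. We may decrease $\nu$ so that $\nu M/2\le\eta/3$.

Apply Lemma 1 with radius $R/2$ and $a=\nu\omega e^{-2K}/R^2$. We have $ae^{2\xi}\le\nu\omega/4$ and $ak_0(t_0-t_1)=\nu\omega$. Hence $Z-y_-\ge-\nu\omega/4-CR^\delta$ on both parts of the boundary, and therefore inside.

On $\mathcal Q_{R/2}$ we have $ak_0(t-t_1)\ge\nu\omega/2$, so $y-y_-\ge\nu\omega/4-CR^\delta$ there. Thus

$$\omega(R/2)\le(1-\nu/4)\,\omega(R)+CR^\delta .$$

Choose $\delta_0$ with $2^{-\delta_0}>1-\nu/4$, and iterate. ∎

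## Appendix B. Proof of the proposition

All constants below are independent of $\lambda\in[0,1]$ and of the solution considered.

### B.1. A uniform bound

**Lemma 3.** *There is $M\ge1$ such that every bounded solution of (A.1) with zero initial value satisfies $|w|\le M$.*

*Proof.* Use (A.3) with $\delta=\sigma$. For $R_2\le R_1/2$, set

$$W=w-a_\sigma\sum_i\chi(\ell r_i/R_2)\,e^{\sigma\xi_i}.$$

Regard $W$ as a function of $(\mathbf x,t,w)$, and fix $R_2$ so small that $\partial W/\partial w\ge1/2$. Let $p(\mathbf x)\ge0$ be smooth, with bounded first and second derivatives, tending to infinity, and zero within distance $\ell$ of all the trajectories. Put $V=W+Bt+\varepsilon p$, with $B>0$ and $0<\varepsilon\le1$.

Apply Lemma 1 with $a=0$ on each interval $[0,t]$. It shows that the infimum of $V$ over $\Omega$ equals its infimum over $\{t=0\}\cup\{\rho\ge R_2\}$. If this is smaller than the infimum at $t=0$, it is attained at a point with $t>0$ and $\rho\ge R_2$.

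At that point, $\nabla V=0$ implies $|\nabla w|\le C$. Equations (A.1) and (A.2) then give

$$0\ge(\partial_t-A:\nabla\nabla)V\ge B-C',$$

with $C'$ independent of $B$ and $\varepsilon$. This is impossible if $B>C'$. Letting $\varepsilon\to0$ yields $w\ge-C-Bt$. The same argument applies to $-w$. ∎

### B.2. Weighted estimates

Fix $\delta=\min(\sigma,\delta_0(K,M))$. To each point of $\Omega$, attach the cell

$$|\mathbf x'-\mathbf x|\le\rho/4,\qquad\max(0,t-\rho^2/16)\le t'\le t .$$

On this cell, and on the doubled cell of radius $\rho/2$ and duration $\rho^2/4$, the function $\rho$ varies by a bounded factor. Rescale lengths by $\rho$ and times by $\rho^2$. Let $\|y\|_\gamma$ be the supremum over all cells of $\rho^{-\gamma}$ times the rescaled Hölder norm $C^{1/2,1/4}$ of $y$.

Let $\mathcal Y$ be the Banach space with norm $\|\cdot\|_{\delta-2}$. Let $\mathcal X$ be the Banach space of functions that vanish at $t=0$, with norm

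$$\|y\|_{\mathcal X}=\sup|y|+\|\nabla y\|_{\delta-1}+\|\nabla\nabla y\|_{\delta-2}+\|\partial_ty\|_{\delta-2}.$$

This norm controls (14).

We need two classical local estimates for uniformly parabolic equations [19]. Both hold on a smaller cylinder, and up to the initial time if the initial value is constant.

(a) For an equation of the form (A.1), whose coefficients are bounded together with their first derivatives in $(\mathbf x,t,w)$, a bound on a classical solution implies a bound on its $C^{5/2,5/4}$ norm.

(b) For a linear equation with coefficients bounded in $C^{1/2,1/4}$, that norm is at most a constant times the sum of the supremum of the solution and the $C^{1/2,1/4}$ norm of the source (Schauder).

**Lemma 4.** *Every bounded solution $w$ with zero initial value lies in $\mathcal X$, and $\|w\|_{\mathcal X}\le C$.*

*Proof.* By Lemmas 2 and 3, the oscillation of $w$ on each doubled cell is at most $C\rho^\delta$. By (A.2), estimate (a) applies to the rescaled equation. We may therefore regard that equation as linear, with drift $\mathbf b+\mathsf C\nabla w$ and bounded Hölder coefficients. Its rescaled source $\rho^2f$ has norm $O(\rho^\delta)$. Apply (b) to $w$ minus its value at one point of the cell. ∎

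**Lemma 5.** *Let $A$ and $\mathbf b$ be evaluated on such a solution, and let*

$$L=\partial_t-A:\nabla\nabla-(\mathbf b+\tilde{\mathbf b})\cdot\nabla-e,\qquad \|\tilde{\mathbf b}\|_{\delta-1}+\|e\|_{\delta-2}\le C_1 .$$

*If $y$ is bounded and classical on $\Omega$, vanishes at $t=0$, and has $Ly\in\mathcal Y$, then $\|y\|_{\mathcal X}\le C\|Ly\|_{\mathcal Y}$. The constant $C$ depends only on $C_1$ and the data of the problem.*

*Proof.* Normalize so that $\sup|y|+\|Ly\|_{\mathcal Y}=1$. Near a core,

$$|\mathcal Py|\le Cr^{\delta-1}|\nabla y|+Cr^{\delta-2}\le|\nabla y|^2+C'r^{\delta-2}.$$

By Lemma 4, the conditions on $\xi$ in (A.3) hold even without the terms in $\nabla y$, once $F$ is enlarged. So $y$ satisfies (A.3) with the same $K$. Since $\delta_0$ does not depend on $F$, Lemma 2 applies. Using (b) as before and undoing the normalization, we obtain

$$
\|y\|_{\mathcal X}\le C\left(\sup|y|+\|Ly\|_{\mathcal Y}\right).\tag{B.1}
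$$

This holds with the same constant on every interval $[0,t]$.

It remains to remove $\sup|y|$. Integrating the gradient bound shows that $y$ is $\delta$-Hölder in space, including at the cores. For small $\tau$, any point can be shifted by $O(\sqrt\tau)$ to a position where $\rho\ge\sqrt\tau$ throughout $[t,t+\tau]$. At that position, $|\partial_ty|\le\tau^{\delta/2-1}\|y\|_{\mathcal X}$. Hence

$$|y(\mathbf x,t+\tau)-y(\mathbf x,t)|\le C\tau^{\delta/2}\|y\|_{\mathcal X}.$$

Let $N(t)$ be the supremum of $|y|$ up to time $t$. By (B.1),

$$N(t+\tau)\le N(t)+C\tau^{\delta/2}\left[N(t+\tau)+\|Ly\|_{\mathcal Y}\right].$$

Fix $\tau$ with $C\tau^{\delta/2}\le1/2$. Starting from $N(0)=0$, finitely many steps give $N(T)\le C\|Ly\|_{\mathcal Y}$. ∎

### B.3. Uniqueness, analyticity and continuation

*Uniqueness.* Two bounded solutions $w$ and $\tilde w$ lie in $\mathcal X$ by Lemma 4. Their difference solves $Ly=0$, with $\tilde{\mathbf b}=\mathsf C(\nabla w+\nabla\tilde w)$. The coefficient $e$ is the average of

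$$A_w:\nabla\nabla\tilde w+\mathbf b_w\cdot\nabla\tilde w+\nabla\tilde w\cdot\mathsf C_w\nabla\tilde w+f_w$$

as the argument of the coefficients runs from $\tilde w$ to $w$. By (A.2), Lemma 5 applies and gives $w=\tilde w$. Setting $\tilde w=w$ in these expressions gives the derivative $D_w\mathcal F$, so Lemma 5 applies to that operator too.

*Analyticity of $\mathcal F$.* Expand the coefficients of (A.1) in the functions $e^{2inw}$. By holomorphy, the Fourier coefficients decay exponentially in $|n|$, in the weighted norms indicated by (A.2). We also have

$$\|e^{2inw}\|_0\le C(1+|n|\,\|w\|_{\mathcal X})\,e^{2|n|\sup|{\rm Im}\,w|},\qquad\|yy'\|_{\gamma+\gamma'}\le C\|y\|_\gamma\|y'\|_{\gamma'} .$$

The expansions therefore converge locally uniformly, and $\mathcal F$ is holomorphic with values in $\mathcal Y$ near every point of $[0,1]\times\mathcal X$.

*The starting point.* At $\lambda=0$, equation (A.1) is the heat equation with a source in $\mathcal Y$. We have $G_\tau*\rho^{\delta-2}\le C(1+\tau^{\delta/2-1})$, which is integrable in $\tau$. The heat potential of any element of $\mathcal Y$ is thus a bounded classical solution on $\Omega$. This provides the solution at $\lambda=0$. By Lemma 5, it also shows that $\partial_t-\nabla^2$ is an isomorphism from $\mathcal X$ to $\mathcal Y$.

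*Continuation.* The analytic implicit function theorem gives a branch $w^\lambda$ near $\lambda=0$. Suppose that it exists on $[0,\lambda_*)$, with $\lambda_*\le1$, and that $D_w\mathcal F$ is invertible along it. Lemmas 4 and 5 bound $\partial_\lambda\mathcal F$ and $(D_w\mathcal F)^{-1}$ uniformly. Hence $dw^\lambda/d\lambda$ is bounded, and $w^\lambda$ converges in $\mathcal X$ to a solution at $\lambda_*$.

There, $D_w\mathcal F$ is a norm limit of operators with uniformly bounded inverses, so it is invertible. The branch therefore continues analytically past $\lambda_*$. It covers $[0,1]$ and, by compactness, extends holomorphically to a neighbourhood of this segment. ∎

## Appendix C. The coefficient in equation (17)

Take $s=1/2$, $c=0$ and $\mathbf v=(0,1)$ in (16). The transform $\hat y=\int_0^\infty e^{-t}y\,dt$ satisfies

$$J^2\hat y-\nabla\cdot(J^2A\nabla\hat y)=J\,\Theta_\phi\,\frac{\cos\phi}{r},\qquad\hat y(\mathbf 0)=\frac{\sqrt\pi}{2}\,\kappa .$$

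Since $y(\mathbf r,t)=\sqrt t\,y(\mathbf r/\sqrt t,1)$, the function $\hat y$ is bounded and analytic in $\alpha$. Its gradient is $O(r^{\delta-1})$ near the origin, so the equation holds weakly across the origin.

From (3), $J=1-\frac32\alpha\cos\phi+O(\alpha^2)$ and $J\Theta_\phi=J-J^2/2=\frac12+O(\alpha^2)$. At leading order, $Q_{rr}=\cos\phi$ and $Q_{r\phi}=-\sin\phi$. Write $\hat y=\hat y_0+\alpha\hat y_1+O(\alpha^2)$. In terms of the modified Bessel functions $K_0$ and $K_1$,

$$\hat y_0=\tfrac12f_0(r)\cos\phi,\qquad f_0=\frac1r-K_1(r),$$

and

$$(1-\nabla^2)\hat y_1=3\hat y_0\cos\phi+\nabla\cdot\left[(Q-3I\cos\phi)\nabla\hat y_0\right].$$

Integrating against the Green's function $K_0(r)/2\pi$ gives

$$\hat y_1(\mathbf 0)=\frac34\int_0^\infty(K_0f_0-K_1f_0')\,r\,dr+\frac14\int_0^\infty K_1\left(f_0'+\frac{f_0}r\right)r\,dr .$$

The first integrand equals $-(rK_1f_0)'$, and its integral vanishes. In the second, $f_0'+f_0/r=K_0$, and

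$$\int_0^\infty rK_0K_1\,dr=\frac12\int_0^\infty K_0^2\,dr=\frac{\pi^2}{8}.$$

Thus $\hat y_1(\mathbf 0)=\pi^2/32$, and $\kappa'(0)=\pi^{3/2}/16$.

The shift $\theta\to\theta+\pi/2$ reverses both $\alpha$ and $\mathbf p$, and leaves $\Phi(t)-\Phi(0)$ unchanged. Hence $\kappa$ is odd in $\alpha$, which gives the error term in (17).

## Appendix D. The torque of a pinned pair

We integrate the first term of (18) by parts. As the excluded discs shrink, the boundary terms at the cores tend to multiples of $\oint e^{2i(s-1)\phi}d\phi=0$. The term at infinity also vanishes. Therefore

$${\rm p.v.}\!\int S_1\,d^2x=4\alpha\,{\rm Im}\;{\rm p.v.}\!\int e^{2i\theta_0}(\partial_z\theta_0)^2\,d^2x .$$

Let $\zeta=(z-z_+)/(z-z_-)=Re^{i\varphi}$. Then

$$e^{2i\theta_0}=e^{2ic+i\varphi},\qquad\partial_z\theta_0=\frac{\zeta'}{4i\zeta},\qquad\zeta'=\frac{(1-\zeta)^2}{z_+-z_-}.$$

Changing variables to $\zeta$ gives

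$${\rm p.v.}\!\int S_1\,d^2x=-\frac\alpha4\,{\rm Im}\left[e^{2i\Delta}\int_0^\infty\frac{dR}{R}\int_0^{2\pi}d\varphi\;e^{-i\varphi}\,\frac{(1-\zeta)^2}{(1-\bar\zeta)^2}\right].$$

For $R<1$, the coefficient of $e^{i\varphi}$ in the last fraction is $2R^3-2R$. For $R>1$, the fraction contains only harmonics $e^{in\varphi}$ with $n\ge2$. The double integral is thus

$$2\pi\int_0^1(2R^2-2)\,dR=-\frac{8\pi}{3},$$

which proves (19).
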